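\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\exEnd}{\leavevmode\unskip\nobreak\hfill\quad$\diamondsuit$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\supp}{\operatorname{supp}}

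\title[Idempotent multipliers on groups with ordered duals]{The idempotent multipliers of $H^1$ on a compact group with ordered dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the idempotent Fourier multipliers, and hence the complemented translation invariant subspaces, of the Helson--Lowdenslager space $H^1(G)$, for every compact abelian group $G$ with totally ordered dual. This extends the theorem of Klemes for the circle. The description is given in terms of the chain of convex subgroups of the dual, with bounds that do not depend on the group. We show that cosets and lacunary unions of cosets generate all idempotents exactly when this chain is finite. For Hardy martingales, where it is infinite, we decide which coordinate conditional expectations can be applied to the martingale differences.
\end{abstract}

\maketitle
\tableofcontents

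\section{Introduction}

\subsection{Context of this work}

Let $\Gamma$ be a totally ordered abelian group, let $G$ be its compact dual, and put $\Gamma_+=\{\gamma\in\Gamma:\gamma\geq0\}$. The Hardy space $H^1(G)$ of Helson and Lowdenslager \cite{HL58}, \cite[Chapter 8]{Rud62a} consists of the integrable functions on $G$ whose Fourier coefficients vanish off $\Gamma_+$. For $\Gamma=\Z$ it is the classical space on the circle. Subgroups of $\R$ give spaces of analytic almost periodic functions, and the lexicographic order on $\bigoplus_{j\geq 1}\Z$ gives the space of Hardy martingales.

A set $E\subseteq\Gamma_+$ is called \emph{idempotent} if discarding the Fourier coefficients outside $E$ is a bounded operation on $H^1(G)$. By Rudin's averaging argument \cite{Rud62b}, these sets are the spectra of the complemented translation invariant subspaces. For $L^1(G)$ the corresponding sets were found by Cohen \cite{Coh60a}: they form the Boolean algebra generated by the cosets of subgroups of $\Gamma$. The space $H^1(G)$ has many more idempotents, and they have appeared through separate inequalities.

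(1) Lacunary sets are idempotent. This is Paley's inequality \cite{Pal33}, which Rudin extended to all ordered groups \cite[Section 8.6]{Rud62a}.

(2) Any union of archimedean classes of $\Gamma$ is idempotent. This is the unconditional convergence of Hardy martingales, for which we refer to Garling \cite{Gar91} and, for general orders, to Asmar and Montgomery-Smith \cite{AM96}, \cite{AM97}.

(3) One may replace each difference of a Hardy martingale by its average over all earlier variables. Inequalities of this type go back to Bourgain \cite{Bou83}, and were developed by Rzeszut and Wojciechowski \cite{RW21}.

The problem is to find all idempotent sets. For $\Gamma=\Z$ it was solved by Klemes \cite{Kle87}, who proved that they are the Boolean combinations of arithmetic progressions, finite sets and lacunary sets. Alspach \cite{Als91} then described the complemented translation invariant subspaces of $H^1(\R)$. These two papers are the closest to ours. As far as we know, no description has been available for any non-archimedean order, including the lexicographic order on $\Z^2$ and the case of Hardy martingales. Idempotents have also been studied on the Hardy space of the polydisc \cite{RW17}, \cite{BOS21}. That is a different space, defined by a partial order, and we do not consider it here.

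We solve the problem for all ordered groups. Our method is to change the rank of the order, in opposite directions for the two implications. To obtain structure, we pass to an ultraproduct, where a scale becomes a convex subgroup and Cohen's theorem applies on each of its positive cosets. This is a form of the classical use of limits of translates, as in \cite{AI64} and \cite{Kle87}. To obtain boundedness, we approximate the order by a homomorphism to $\Z$, as Berkson and Gillespie \cite{BG85} do for the conjugate function, and apply Bonsall's test for Hankel matrices \cite{Bon84}.

\subsection{Constructions and results}

A \emph{coset sum of length at most $N$} is a function $\sum_{l=1}^L\pm\one_{x_l+H_l}$, where $L\leq N$ and the $H_l$ are subgroups. It is \emph{over} a family $\calH$ of subgroups if every $H_l$ lies in $\calH$. The convex subgroups of $\Gamma$ form a chain, and a \emph{jump} is a pair $D\subsetneq C$ of consecutive ones. Each jump carries an order preserving homomorphism $\pi:C\to\R$ with kernel $D$, unique up to a positive factor. A coset is \emph{positive} if all its elements are strictly positive.

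Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a totally ordered abelian group. A set $E\subseteq\Gamma_+$ is idempotent if and only if there is an integer $N\geq1$ for which the following two conditions hold.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{condA} For every convex subgroup $D$ there is a family $\calH_D$ of at most $N$ subgroups of $D$ such that, on each positive coset of $D$, the function $\one_E$ is a coset sum over $\calH_D$ of length at most $N$.
\item\label{condB} For every jump $D\subsetneq C$ there are a coset sum $u$ of length at most $N$ and a set $\Lambda\subseteq(0,\infty)$, with at most $N$ points in each interval $[t,2t]$, such that $\one_E(\gamma)=u(\gamma)$ whenever $\gamma\in C$ and $\pi(\gamma)\in(0,\infty)\setminus\Lambda$.
\end{enumerate}
The least such $N$ and the norm of the projection are each bounded by a function of the other, independently of $\Gamma$.
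\end{theorem}

Condition \ref{condB} says that a version of Klemes' theorem holds in each archimedean class. Condition \ref{condA} is automatic for subgroups of $\R$. The essential point in it is that one finite family of subgroups serves for all cosets of $D$.

We next decide when the idempotents have a list of generators like the one on the circle. Call a set $\Sigma$ of strictly positive elements a \emph{Hadamard set} if $\sigma'\geq2\sigma$ whenever $\sigma<\sigma'$ are in $\Sigma$. A \emph{lacunary union} is a set $\Sigma+H$, where $\Sigma$ is a Hadamard set and $H$ is a subgroup with $h<\sigma$ for all $h\in H$ and $\sigma\in\Sigma$.

\begin{theorem}[Orders of finite rank]\label{thm:finiteRank}
The idempotent sets form the Boolean algebra of subsets of $\Gamma_+$ generated by the traces of cosets and the lacunary unions if and only if $\Gamma$ has finitely many convex subgroups.
\end{theorem}

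This covers every total order on $\Z^d$ or $\Q^d$. It also covers every subgroup of $\R$, where the lacunary unions are just the Hadamard sets. For $\Gamma=\Z$ it is the theorem of Klemes.

In infinite rank, Theorem~\ref{thm:main} turns inequalities for Hardy martingales into counting problems. Write $z_1,z_2,\ldots$ for the coordinates on the infinite torus and $d_jf$ for the $j$-th martingale difference of $f$.

\begin{theorem}[Hardy martingales]\label{thm:martingale}
For each $j\geq1$ let $S_j\subseteq\{1,\ldots,j-1\}$. The operator
$$f\longmapsto\sum_{j\geq1}\mathbb{E}\big(d_jf\;\big|\;z_i,\ i\in S_j\cup\{j\}\big)$$
is bounded on Hardy martingales in the $L^1$ norm if and only if
$$\sup_{t\geq 1}\ \#\big\{S_j\cap\{1,\ldots,t\}\;:\;j>t\big\}<\infty.$$
\end{theorem}

The proofs use two substantial results, those of Cohen and Bonsall, which are stated below as Theorems~\ref{thm:Cohen} and~\ref{thm:Bonsall}. They do not use Klemes' theorem or the inequalities (1)--(3).

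\subsection{Organization of the paper}

Section~\ref{sect:prelim} fixes notation and collects facts about coset sums. In Section~\ref{sect:width} we define a combinatorial quantity, the width of a set. We prove in Section~\ref{sect:suff} that sets of finite width are idempotent, and in Section~\ref{sect:nec} that idempotent sets have finite width. Section~\ref{sect:description} expresses the width through convex subgroups and completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:finiteRank} and~\ref{thm:martingale} are deduced in Section~\ref{sect:examples}. Appendix~\ref{app:Boolean} and Appendix~\ref{app:ultra} contain proofs of two auxiliary facts used in Section~\ref{sect:nec}.

\section{Preliminaries}\label{sect:prelim}

Throughout, $\Gamma$ is a totally ordered abelian group, written additively, and $[\alpha,\beta]$ is an order interval in $\Gamma$. A subgroup is \emph{convex} if it contains $[0,\gamma]$ whenever it contains $\gamma\geq0$. The quotient by a convex subgroup is again totally ordered, and so is torsion free. Each $\gamma>0$ determines the jump
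$$D=\{\delta\;:\;n|\delta|<\gamma\text{ for all }n\geq1\}\ \subsetneq\ C=\bigcup_{n\geq1}[-n\gamma,n\gamma],$$
and every jump arises in this way. The map $\pi:C\to\R$ is provided by H\"older's theorem; see \cite[Chapter IV]{Fuc63}. The \emph{archimedean class} of $\gamma$ is $\{\delta\in C:\pi(\delta)>0\}$.

\begin{lemma}\label{lem:approx}
Suppose that $\Gamma$ is finitely generated and that $\Omega\subseteq\Gamma$ is finite. There is a homomorphism $\psi:\Gamma\to\Z$ such that $\psi(\omega)$ has the same sign as $\omega$ for every $\omega\in\Omega$.
\end{lemma}
\begin{proof}
We have $\Gamma\cong\Z^d$. No nontrivial combination, with nonnegative rational coefficients, of the elements $|\omega|$ with $\omega\in\Omega\setminus\{0\}$ is zero. By Gordan's theorem of the alternative, some rational linear form is strictly positive on all of them. Now clear denominators.
\end{proof}

Let $\chi_\gamma$ be the character of $G$ given by $\gamma\in\Gamma$. A \emph{polynomial} is a finite sum $f=\sum\wh f(\gamma)\chi_\gamma$, and its \emph{spectrum} is the support of $\wh f$. It is \emph{analytic} if its spectrum lies in $\Gamma_+$. Analytic polynomials are dense in $H^1(G)$. All Haar measures are probability measures. Polynomials with spectrum in a subgroup $\Delta$ can be viewed as functions on $G$ or on the dual $\wh\Delta$, and their joint distribution is the same in both cases.

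\begin{defi}
For $S\subseteq\Gamma$ and a polynomial $f$, put $P_Sf=\sum_{\gamma\in S}\wh f(\gamma)\chi_\gamma$. For $E\subseteq\Gamma_+$, let $\|E\|\in[0,\infty]$ be the least $M$ such that $\|P_Ef\|_1\leq M\|f\|_1$ for all analytic polynomials $f$. Thus $E$ is idempotent if and only if $\|E\|<\infty$.
\end{defi}

Since $P_{E\cap E'}=P_EP_{E'}$, the idempotent sets form a Boolean algebra of subsets of $\Gamma_+$.

\subsection{Basics of coset sums}

Let $\Delta$ be a discrete abelian group. Measures on $\wh\Delta$ are regular complex Borel measures, and $\wh\mu(\delta)=\int\overline{\chi_\delta}\,d\mu$.

\begin{theorem}[Cohen \cite{Coh60a}]\label{thm:Cohen}
If $\mu$ is a measure on $\wh\Delta$ and $\wh\mu$ takes only the values $0$ and $1$, then $\wh\mu$ is a coset sum.
\end{theorem}

For a subgroup $H$ of $\Delta$, let $m_H$ be the Haar measure of the annihilator $H^\perp$. The transform of $\chi_xm_H$ is $\one_{x+H}$. Hence $P_H$ is a positive operator which fixes constants, and the Cauchy--Schwarz inequality gives, for every polynomial $f$,
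\begin{equation}\label{eq:CS}
|P_{x+H}f|^2\leq P_H\big(|f|^2\big).
\end{equation}
Two subgroups are \emph{commensurable} if their intersection has finite index in both. We have $m_H(L^\perp)=1/[L:H\cap L]$, and therefore
\begin{equation}\label{eq:singular}
m_H\perp m_L\quad\text{unless $H$ and $L$ are commensurable.}
\end{equation}

Call a function $\Delta\to\Z$ \emph{$H$-finite} if it is $H$-periodic and supported on finitely many cosets of $H$. Such a function is the transform of a polynomial multiple of $m_H$. Given a coset sum $u$, we may group its terms by commensurability class and intersect the subgroups in each class. This gives a \emph{reduced expression}
\begin{equation}\label{eq:reduced}
u=u_1+\cdots+u_r,
\end{equation}
where $u_i$ is nonzero and $H_i$-finite and no two of $H_1,\ldots,H_r$ are commensurable.

The intersection of a coset of $H$ with a coset of $D$ is empty or a coset of $H\cap D$. We use this freely to restrict coset sums. We also need to pass from finite sets to arbitrary ones.

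\begin{lemma}\label{lem:compact}
Let $v:\Delta\to\Z$ be a function and let $(W_i)$ be a family of subsets of $\Delta$. Suppose that for every finite $F\subseteq\Delta$ there is a family $\calH$ of at most $N$ subgroups such that, on each $F\cap W_i$, the function $v$ agrees with a coset sum over $\calH$ of length at most $N$. Then the same holds with $F=\Delta$.
\end{lemma}
\begin{proof}
List the family for $F$ as $H_1^F,\ldots,H_N^F$. Choose an ultrafilter on the set of finite subsets of $\Delta$ which contains $\{F:F\supseteq F_0\}$ for every finite $F_0$, and take pointwise limits of indicator functions along it. The limit $H_j$ of the $H_j^F$ is a subgroup. A limit of cosets of the $H_j^F$ is empty or a coset of $H_j$: if it contains $x$, then almost all of these cosets equal $x+H_j^F$. For fixed $i$, the length, the signs and the indices $j$ in the coset sum for $F\cap W_i$ are the same for almost all $F$. The limit of these sums agrees with $v$ on $W_i$.
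\end{proof}

\section{The width of a set of frequencies}\label{sect:width}

We examine a set through intervals that are short compared with their distance from the origin.

\begin{defi}\label{def:width}
Let $N\geq1$ be an integer. A set $E\subseteq\Gamma_+$ has \emph{width at most $N$} if, for every $\gamma\geq0$, there is a family $\calH_\gamma$ of at most $N$ subgroups with the following property: for every $\beta\geq N\gamma$, the function $\one_E$ agrees on $[\beta,\beta+\gamma]$ with a coset sum over $\calH_\gamma$ of length at most $N$.
\end{defi}

The condition always holds for $\gamma=0$, and it becomes weaker as $N$ increases.

\begin{example}\label{ex:classes}
The trace of a coset on $\Gamma_+$ has width at most $1$. So does any union of archimedean classes, because $[\beta,\beta+\gamma]$ lies in a single class when $\beta\geq\gamma>0$. \exEnd
\end{example}

\begin{example}\label{ex:lacunary}
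Let $\Sigma+H$ be a lacunary union and let $\beta\geq3\gamma$. Then $[\beta,\beta+\gamma]$ meets at most one of the cosets $\sigma+H$. Indeed, suppose that it contains $\sigma+h$ and $\sigma'+h'$ with $\sigma<\sigma'$. Then $3(\sigma'+h')\leq4\beta\leq4(\sigma+h)$. As $\sigma'\geq2\sigma$, we get $2\sigma\leq4h-3h'\in H$, which is impossible. So $\Sigma+H$ has width at most $3$. \exEnd
\end{example}

The next two sections prove the two parts of the following theorem.

\begin{theorem}\label{thm:width}
Let $E\subseteq\Gamma_+$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $E$ has width at most $N$, then $\|E\|\leq cN^2$, where $c$ is an absolute constant.
\item For every $M<\infty$ there is an $N$, depending only on $M$, such that $\|E\|\leq M$ implies that $E$ has width at most $N$.
\end{enumerate}
\end{theorem}

\section{The projection $P_E$ for a set $E$ of finite width}\label{sect:suff}

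We begin on the circle $\T$. For a finitely supported complex sequence $a=(a_k)_{k\geq0}$, let $\mathsf{H}_a$ be the operator on $\ell^2$ with matrix $(a_{i+j})_{i,j\geq0}$.

\begin{theorem}[Bonsall \cite{Bon84}]\label{thm:Bonsall}
For $|w|<1$ put $v_w=(1-|w|^2)^{1/2}(w^j)_{j\geq0}$. There is an absolute constant $c_0$ such that $\|\mathsf{H}_a\|\leq c_0\sup_{|w|<1}\|\mathsf{H}_av_w\|_2$.
\end{theorem}

The test that we need looks only at blocks of coefficients far from the origin.

\begin{lemma}\label{lem:test}
Let $N\geq1$ be an integer. Suppose that $\sum_k|a_k|^2\leq B^2$ and that
$$\sum_{\xi\geq NR}\Big|\sum_{\xi\leq k<\xi+R}a_k\zeta^k\Big|^2\leq B^2R$$
for all integers $R\geq1$ and all $\zeta\in\T$. Then $\big|\sum_k\wh h(k)\overline{a_k}\big|\leq12c_0B\sqrt N\,\|h\|_1$ for all $h\in H^1(\T)$.
\end{lemma}
\begin{proof}
Fix $\zeta$, and let $b(p,R)$ be the $\ell^2$ norm of the sequence $\big(\sum_{\xi\leq k<\xi+R}a_k\zeta^k\big)_{\xi\geq p}$. It is nonincreasing in $p$, and $b(p,R+R')\leq b(p,R)+b(p+R,R')$. By hypothesis, $b(0,1)\leq B$ and $b(NR,R)\leq B\sqrt R$.

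We first show that $b(R,R)\leq2B\sqrt{NR}$. If $R<N$, then $b(R,R)\leq RB\leq B\sqrt{NR}$. If $R\geq N$, cut a block of length $R$ into at most $2N$ pieces of length at most $\lfloor R/N\rfloor$. Each piece contributes at most $B\sqrt{R/N}$, which gives the bound.

Now cut $[0,R)$ at the powers of two. The piece which starts at $2^i$ has length at most $2^i$, so
$$b(0,R)\leq B+\sum_{2^i<R}2B\sqrt{N2^i}\leq8B\sqrt{NR}.$$
Note that $b(0,R)=\|\mathsf{H}_ae_R\|_2$, where $e_R=(1,\zeta,\ldots,\zeta^{R-1},0,0,\ldots)$. For $w=r\zeta$ with $0\leq r<1$ we have $(w^j)_j=(1-r)\sum_{R\geq1}r^{R-1}e_R$. By the Cauchy--Schwarz inequality, $(1-r)\sum_Rr^{R-1}\sqrt R\leq(1-r)^{-1/2}$. Hence $\|\mathsf{H}_av_w\|_2\leq8B\sqrt{2N}$, and Theorem~\ref{thm:Bonsall} gives $\|\mathsf{H}_a\|\leq12c_0B\sqrt N$.

Finally, write $h=h_1h_2$ with $h_1,h_2\in H^2(\T)$ and $\|h_1\|_2\|h_2\|_2=\|h\|_1$. The sum to be estimated is $\sum_{i,j}\wh h_1(i)\wh h_2(j)\overline{a_{i+j}}$, whose modulus is at most $\|\mathsf{H}_a\|\,\|h\|_1$.
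\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(1)]
Let $f$ be a nonzero analytic polynomial, let $\ph$ be a polynomial with $\|\ph\|_\infty\leq1$, and put $g=P_E\ph$. By duality it suffices to prove that
$$\Big|\sum_\alpha\wh f(\alpha)\overline{\wh g(\alpha)}\Big|\leq12c_0N^2\|f\|_1.$$
Let $F$ be the union of the spectra of $f$ and $\ph$. Passing to a subgroup does not increase the width, so we may assume that $F$ generates $\Gamma$. By Lemma~\ref{lem:approx}, choose $\psi:\Gamma\to\Z$ preserving the signs of all the elements
$$\alpha,\qquad\alpha-\alpha',\qquad\alpha-N(\alpha'-\alpha'')\qquad(\alpha,\alpha',\alpha''\in F).$$
In particular, $\psi$ is injective on $F$ and nonnegative on the spectra of $f$ and $g$. Let $\iota:\T\to G$ be the dual map, so that $\chi_\alpha(\iota\zeta)=\zeta^{\psi(\alpha)}$. For a polynomial $p$ and integers $\xi$ and $R\geq1$, write
$$p_{\xi,R}=\sum_{\xi\leq\psi(\alpha)<\xi+R}\wh p(\alpha)\chi_\alpha.$$
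Parseval's identity on $\T$ shows that, for every $x\in G$,
\begin{equation}\label{eq:Fejer}
\sum_{\xi\in\Z}|\ph_{\xi,R}(x)|^2=\int_\T|1+\zeta+\cdots+\zeta^{R-1}|^2\,|\ph(x+\iota\zeta)|^2\,d\zeta\leq R.
\end{equation}
We claim that
\begin{equation}\label{eq:key}
\sum_{\xi\geq NR}|g_{\xi,R}(x)|^2\leq N^3R\qquad(x\in G,\ R\geq1).
\end{equation}

Fix $R$. Let $\gamma\geq0$ be the largest of the differences $\alpha-\alpha'$ with $\alpha,\alpha'\in F$ and $\psi(\alpha-\alpha')<R$. Let $\xi\geq NR$ be such that $F_\xi=\{\alpha\in F:\xi\leq\psi(\alpha)<\xi+R\}$ is nonempty, and put $\beta=\min F_\xi$. Then $F_\xi\subseteq[\beta,\beta+\gamma]$. Moreover $\psi(\beta-N\gamma)>0$, so $\beta>N\gamma$ by the choice of $\psi$. Therefore $g_{\xi,R}$ is a signed sum of at most $N$ terms $P_{y+H}\ph_{\xi,R}$ with $H\in\calH_\gamma$. By \eqref{eq:CS},
$$|g_{\xi,R}|^2\leq N^2\sum_{H\in\calH_\gamma}P_H\big(|\ph_{\xi,R}|^2\big).$$
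This also holds when $F_\xi$ is empty. The family $\calH_\gamma$ does not depend on $\xi$. We may thus sum over $\xi\geq NR$ inside each $P_H$, and \eqref{eq:key} follows from \eqref{eq:Fejer} and the positivity of $P_H$.

Now fix $x\in G$ and put $a_k=g_{k,1}(x)$. Since $\psi$ is injective on $F$, we have $\sum_k|a_k|^2=\|g\|_2^2\leq1$. Also $\sum_{\xi\leq k<\xi+R}a_k\zeta^k=g_{\xi,R}(x+\iota\zeta)$. So Lemma~\ref{lem:test} applies with $B=N^{3/2}$. Take $h(\zeta)=f(x+\iota\zeta)$, which lies in $H^1(\T)$. Using the injectivity of $\psi$ on $F$ once more, we obtain
$$\Big|\sum_\alpha\wh f(\alpha)\overline{\wh g(\alpha)}\Big|=\Big|\sum_k\wh h(k)\overline{a_k}\Big|\leq12c_0N^2\int_\T|f(x+\iota\zeta)|\,d\zeta.$$
Integrating over $x\in G$ finishes the proof.
\end{proof}

\section{The width of an idempotent set}\label{sect:nec}

\subsection{The measures attached to a convex subgroup}

In this subsection $E\subseteq\Gamma_+$ satisfies $\|E\|\leq M$, and $\Delta$ is a convex subgroup of $\Gamma$. We write $\beta>\Delta$ if the coset $\beta+\Delta$ is positive. For such $\beta$ put
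$$E_\beta=\{\delta\in\Delta\;:\;\beta+\delta\in E\}.$$
Fix a net $(p_\nu)$ of Fej\'er kernels on $\wh\Delta$, that is, of nonnegative polynomials of integral $1$ whose transforms tend to $1$ pointwise on $\Delta$.

\begin{lemma}\label{lem:measure}
For $\beta>\Delta$ there is a measure $\mu_\beta$ on $\wh\Delta$ with $\wh\mu_\beta=\one_{E_\beta}$ and $\|\mu_\beta\|\leq M$. The measure $|\mu_\beta|$ depends only on the coset $\beta+\Delta$.
\end{lemma}
\begin{proof}
The polynomial $\chi_\beta p_\nu$ is analytic, so $\|P_{E_\beta}p_\nu\|_1\leq M$. Let $\mu_\beta$ be the weak$^*$ limit of the $P_{E_\beta}p_\nu$. For $\delta\in\Delta$ we have $\mu_{\beta+\delta}=\chi_{-\delta}\mu_\beta$.
\end{proof}

To compare different cosets, we use the standard fact that characters in general position behave like random signs.

\begin{lemma}\label{lem:square}
Let $\beta_1,\ldots,\beta_k>\Delta$ be such that the sums $\beta_i+\beta_j$ with $i\leq j$ are distinct modulo $\Delta$. If $A_1,\ldots,A_k$ are disjoint Borel subsets of $\wh\Delta$, then
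$$\sum_{j=1}^k|\mu_{\beta_j}|(A_j)\leq M\sqrt{2k}.$$
\end{lemma}
\begin{proof}
Consider a function $q=\sum_jc_j\chi_{\beta_j}$ on the compact group $\Delta^\perp$. The hypothesis gives $\|q\|_2^2=\sum|c_j|^2$ and $\|q\|_4^4\leq2\|q\|_2^4$. By H\"older's inequality, $2^{-1/2}\|q\|_2\leq\|q\|_1\leq\|q\|_2$. Polynomials $f_1,\ldots,f_k$ with spectrum in $\Delta$ are constant on the cosets of $\Delta^\perp$. Averaging over these cosets, we find that
$$2^{-1/2}\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_1\leq\Big\|\sum_j\chi_{\beta_j}f_j\Big\|_1\leq\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_1.$$
The operator $P_E$ maps the analytic polynomial $\sum_j\chi_{\beta_j}p_\nu$ to $\sum_j\chi_{\beta_j}P_{E_{\beta_j}}p_\nu$. Hence
$$\Big\|\Big(\sum_j|P_{E_{\beta_j}}p_\nu|^2\Big)^{1/2}\Big\|_1\leq M\sqrt{2k}.$$
Total variation is weak$^*$ lower semicontinuous. So the measure $(\mu_{\beta_1},\ldots,\mu_{\beta_k})$, with values in Euclidean $\C^k$, has total variation at most $M\sqrt{2k}$. Its variation on $A_j$ is at least $|\mu_{\beta_j}|(A_j)$.
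\end{proof}

\begin{lemma}\label{lem:countable}
There is a countable set $X$ of elements $\beta>\Delta$ such that a Borel set which is null for all $|\mu_\beta|$ with $\beta\in X$ is null for all $|\mu_\beta|$ with $\beta>\Delta$.
\end{lemma}
\begin{proof}
Fix $\eps>0$. For as long as possible, choose $\beta_1,\beta_2,\ldots>\Delta$ so that the singular part $\sigma_j$ of $\mu_{\beta_j}$ with respect to $\sum_{i<j}|\mu_{\beta_i}|$ has norm greater than $\eps$. Suppose that this never stops. The $\sigma_j$ are mutually singular, and the $\beta_j$ are distinct modulo $\Delta$ by Lemma~\ref{lem:measure}.

Since $\Gamma/\Delta$ is torsion free, we can select any number $k$ of the $\beta_j$ satisfying the hypothesis of Lemma~\ref{lem:square}: at each stage only finitely many cosets must be avoided. Choose disjoint Borel sets carrying the corresponding $\sigma_j$. Lemma~\ref{lem:square} gives $k\eps\leq M\sqrt{2k}$, which fails for large $k$.

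So the process stops. If $Z$ is null for the finitely many measures chosen, then $|\mu_\beta|(Z)\leq\eps$ for every $\beta>\Delta$. Let $X$ consist of the elements chosen for $\eps=1,\frac12,\frac13,\ldots$.
\end{proof}

The next lemma converts this measure theoretic statement into an algebraic one.

\begin{lemma}\label{lem:dominated}
Let $\calH$ be a countable family of subgroups of $\Delta$ which is closed under finite intersections. Let $\mu$ be a measure on $\wh\Delta$ whose transform is a coset sum. Suppose that every Borel set which is null for all $m_H$ with $H\in\calH$ is null for $|\mu|$. Then $\wh\mu$ is a coset sum over $\calH$.
\end{lemma}
\begin{proof}
By \eqref{eq:singular}, the terms in a reduced expression \eqref{eq:reduced} for $\wh\mu$ are transforms of mutually singular measures. Each of these measures inherits the hypothesis. We may therefore assume that $\wh\mu$ is nonzero and $L$-finite for some subgroup $L$, so that $\mu\ll m_L$.

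Let $\calH'$ consist of the members of $\calH$ that are commensurable with $L$. By \eqref{eq:singular} and countability, there is a Borel set $Z\subseteq L^\perp$ of full $m_L$-measure which is null for all $m_H$ with $H\in\calH\setminus\calH'$. Then $Z\setminus\bigcup_{H\in\calH'}H^\perp$ is null for every $m_H$ with $H\in\calH$. It follows that $\mu$ is concentrated on $\bigcup_{H\in\calH'}(H+L)^\perp$. In particular, $\calH'$ is nonempty.

Choose $H_0\in\calH'$ for which the finite index $[H_0+L:L]$ is least. If $H\in\calH'$, then $H\cap H_0\in\calH'$, so minimality gives $H_0+L=(H\cap H_0)+L\subseteq H+L$. Thus $\mu$ is concentrated on $(H_0+L)^\perp$, and $\wh\mu$ is $H_0$-periodic. Its support is a finite union of cosets of $L$, and so is covered by finitely many cosets of $H_0$. Hence $\wh\mu$ is $H_0$-finite.
\end{proof}

\begin{prop}\label{prop:countableFamily}
Let $\calB$ be a translation invariant Boolean algebra of subsets of $\Delta$ containing all the sets $E_\beta$. There is a countable family $\calH\subseteq\calB$ of subgroups such that $\one_{E_\beta}$ is a coset sum over $\calH$ for every $\beta>\Delta$.
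\end{prop}
\begin{proof}
By Lemma~\ref{lem:measure} and Theorem~\ref{thm:Cohen}, each $\one_{E_\beta}$ is a coset sum. By Lemma~\ref{lem:Boolean}, its subgroups can be chosen in $\calB$. Make such a choice for each $\beta$ in the set $X$ of Lemma~\ref{lem:countable}. Let $\calH$ consist of $\Delta$ and the finite intersections of the chosen subgroups. A Borel set which is null for all $m_H$ with $H\in\calH$ is null for $|\mu_\beta|$ when $\beta\in X$, and hence when $\beta>\Delta$. Now apply Lemma~\ref{lem:dominated}.
\end{proof}

\subsection{From convex subgroups to intervals}

We will apply Proposition~\ref{prop:countableFamily} in an ultraproduct. To return to the original groups, we need the fact that a set which looks like a subgroup on an interval is the trace of a subgroup.

\begin{lemma}\label{lem:local}
Let $T\subseteq[-\gamma,\gamma]$ be symmetric and contain $0$. Suppose that $x+y\in T$ whenever $x,y\in T$ and $x+y\in[-\gamma,\gamma]$. Then the subgroup generated by $T$ meets $[-\gamma,\gamma]$ exactly in $T$.
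\end{lemma}
\begin{proof}
Write an element $z\in[-\gamma,\gamma]$ of this subgroup as a sum of as few elements of $T$ as possible. Suppose that there are at least two terms. If two of them have opposite signs, then their sum lies in $[-\gamma,\gamma]$. If not, then the sum of any two lies between $0$ and $z$. In both cases two terms can be merged, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}(2)]
Suppose that the statement fails for some $M$. Then for every $n\geq1$ there are an ordered group $\Gamma_n$, a set $E_n$ with $\|E_n\|\leq M$, and an element $\gamma_n>0$ at which Definition~\ref{def:width} fails with $N=n$.

Fix a nonprincipal ultrafilter on the positive integers. Let $\Gamma$ be the ultraproduct of the $\Gamma_n$, which is a totally ordered group. Write $[S_n]\subseteq\Gamma$ for the ultraproduct of subsets $S_n\subseteq\Gamma_n$. Put $E=[E_n]$, let $\gamma$ be the class of $(\gamma_n)$, and let $\Delta=\bigcup_{k\geq 1}[-k\gamma,k\gamma]$. By Lemma~\ref{lem:ultra}, $\|E\|\leq M$. The sets $\Delta\cap[S_n]$ form a translation invariant Boolean algebra $\calB$ of subsets of $\Delta$ containing every $E_\beta$. Let $H^1,H^2,\ldots$ list the family given by Proposition~\ref{prop:countableFamily}, with repetitions allowed.

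Since $H^j\in\calB$, we can write $H^j\cap[-\gamma,\gamma]=[T^j_n]$ with $T_n^j\subseteq[-\gamma_n,\gamma_n]$. Let $H^j_n$ be the subgroup of $\Gamma_n$ generated by $T_n^j$. For fixed $j$, \L o\'s's theorem shows that $T_n^j$ satisfies the hypotheses of Lemma~\ref{lem:local} for almost all $n$. Therefore
\begin{equation}\label{eq:trace}
[H^j_n]\cap[-\gamma,\gamma]=H^j\cap[-\gamma,\gamma].
\end{equation}

By the choice of $\gamma_n$, there is a $\beta_n\geq n\gamma_n$ such that $\one_{E_n}$ does not agree on $[\beta_n,\beta_n+\gamma_n]$ with any coset sum over $\{H_n^1,\ldots,H_n^n\}$ of length at most $n$. The class $\beta$ of $(\beta_n)$ satisfies $\beta>\Delta$. So $\one_{E_\beta}$ is a coset sum, of some length $L$, over $\{H^1,\ldots,H^r\}$ for some $r$.

Restrict this identity to $[0,\gamma]$. Discard the cosets that miss $[0,\gamma]$, and choose representatives in $[0,\gamma]$ for the others. By \eqref{eq:trace}, we may then replace each $H^j$ by $[H^j_n]$. By \L o\'s's theorem, for almost all $n$ the function $\one_{E_n}$ agrees on $[\beta_n,\beta_n+\gamma_n]$ with a coset sum over $\{H_n^1,\ldots,H_n^r\}$ of length at most $L$. For $n\geq\max(L,r)$ this contradicts the choice of $\beta_n$.
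\end{proof}

\begin{remark}
This argument gives no explicit bound for the width in terms of $\|E\|$.
\end{remark}

\section{Description of the idempotent sets}\label{sect:description}

In view of Theorem~\ref{thm:width}, the following statement implies Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:structure}
If $E$ satisfies conditions \ref{condA} and \ref{condB} with constant $N$, then it has width at most $4N^2$. If $E$ has width at most $N$, then it satisfies \ref{condA} and \ref{condB} with a constant depending only on $N$.
\end{theorem}

The main task is to combine the coset sums on different intervals of one archimedean class. For the next three results, fix a jump $D\subsetneq C$ with its map $\pi:C\to\R$. All cosets are taken in $C$. The \emph{step} of a coset $x+H$ is
$$\inf\{\pi(h)\;:\;h\in H,\ \pi(h)>0\}\in[0,\infty].$$
If the step is at least $s$, then distinct points of $\pi(x+H)$ are at distance at least $s$. A function on $C$ \emph{vanishes over} an interval $J\subseteq\R$ if it vanishes on $\pi^{-1}(J)$. Note that if a coset sum of length at most $L$ has all steps at least $s$, then every open interval of length $s$ contains an open interval of length $s/(L+1)$ over which the sum vanishes.

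\begin{lemma}\label{lem:propagate}
Let $v$ be a coset sum of length at most $L$ with all steps less than $s$. If $v$ vanishes over an interval of length $Ls$, then $v=0$.
\end{lemma}
\begin{proof}
We prove this for any sum $v=v_1+\cdots+v_L$ in which $v_l$ has a period $h_l$ with $0<\pi(h_l)<s$. The case $L=0$ is trivial. For $L\geq1$, the function $x\mapsto v(x+h_L)-v(x)$ is such a sum with $L-1$ terms, and it vanishes over an interval of length $(L-1)s$. By induction it is zero. So $v$ has period $h_L$ and vanishes over an interval longer than $\pi(h_L)$. Hence $v=0$.
\end{proof}

\begin{lemma}\label{lem:gap}
For every $L\geq1$ there is an $\eps>0$, depending only on $L$, with the following property. If a coset sum $v$ of length at most $L$ vanishes over an interval of length $t>0$, then $v$ can be written as a coset sum of length at most $L$ with all steps at least $\eps t$.
\end{lemma}
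\begin{proof}
Put $s_k=t\,(L(L+1))^{-k}$. For some $k$ with $0\leq k\leq L$, none of the steps of $v$ lies in $[s_{k+1},s_k)$. Write $v=v'+v''$, where $v'$ collects the terms of step less than $s_{k+1}$ and $v''$ those of step at least $s_k$. The given interval contains one of length $s_k/(L+1)=Ls_{k+1}$ over which $v''$ vanishes. Then $v'$ vanishes over it too, so $v'=0$ by Lemma~\ref{lem:propagate}. Take $\eps=(L(L+1))^{-L}$.
\end{proof}

\begin{prop}\label{prop:oneClass}
Let $E$ have width at most $N$. There is a coset sum $u$ on $C$ of length at most $N$ such that the set
$$\Lambda=\{\pi(\gamma)\;:\;\gamma\in C,\ \pi(\gamma)>0,\ \one_E(\gamma)\neq u(\gamma)\}$$
has at most $N'$ points in each interval $[t,2t]$, where $N'$ depends only on $N$.
\end{prop}
\begin{proof}
Put $q=(1+\frac1{2N})^{1/2}$ and $t_i=q^i$ for $i\in\Z$. Below, $c_1,c_2,c_3$ are positive constants depending only on $N$.

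Let $F$ be a nonempty finite subset of $\pi^{-1}[t_i,t_{i+2}]$, and put $\beta=\min F$ and $\gamma=\max F-\beta$. Then $N\pi(\gamma)\leq t_i/2<\pi(\beta)$, so $\beta>N\gamma$. Thus $\one_E$ agrees on $F$ with a coset sum of length at most $N$. By Lemma~\ref{lem:compact}, there is a coset sum $u_i$ on $C$, of length at most $N$, which agrees with $\one_E$ on all of $\pi^{-1}[t_i,t_{i+2}]$.

The difference $u_{i+1}-u_i$ vanishes over $[t_{i+1},t_{i+2}]$. By Lemma~\ref{lem:gap}, it is a coset sum of length at most $2N$ with all steps at least $c_1t_i$. Let $i<j$. By telescoping, the image under $\pi$ of the support of $u_j-u_i$ meets an interval of length $s$ in at most
$$\sum_{m=i}^{j-1}2N\Big(1+\frac{s}{c_1t_m}\Big)\leq2N(j-i)+\frac{c_2s}{t_i}$$
points. Taking $s$ large, we see that $u_j-u_i$ vanishes over some interval of length $t_i/(2c_2)$. But $u_j-u_i$ has length at most $2N$, so a second application of Lemma~\ref{lem:gap} gives
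\begin{equation}\label{eq:Cauchy}
u_j-u_i\ \text{ is a coset sum of length at most $2N$ with all steps at least }c_3t_i.
\end{equation}

Choose an infinite set $J$ of positive integers along which $u_j$ has a constant number of terms and the step of each term converges in $[0,\infty]$. For $j\in J$ write $u_j=u_j'+u_j''$, where $u_j'$ collects the terms whose steps have a finite limit. After removing finitely many elements of $J$, all steps of all $u_j'$ are less than some $s$. The steps of $u_j''$ tend to infinity.

Let $i<j$ be in $J$. By \eqref{eq:Cauchy}, the function $u_j'-u_i'=(u_j-u_i)-u_j''+u_i''$ is a coset sum of length at most $4N$ whose steps tend to infinity with $i$, uniformly in $j$. For large $i$ it therefore vanishes over an interval of length $2Ns$. It is also a coset sum of length at most $2N$ with all steps less than $s$, so it is zero by Lemma~\ref{lem:propagate}. Let $u$ be the common value of $u_j'$ for large $j\in J$.

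Finally, let $i\in\Z$ be arbitrary. Choose $j\in J$ with $j>i$ so large that $u_j'=u$ and all steps of $u_j''$ are at least $c_3t_i$. By \eqref{eq:Cauchy}, $u_i-u=u_j''-(u_j-u_i)$ is a coset sum of length at most $3N$ with all steps at least $c_3t_i$. Hence $\Lambda$ has at most $3N(1+1/c_3)$ points in $[t_i,t_{i+1}]$. Every interval $[t,2t]$ is covered by a number of these intervals that is bounded in terms of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose that $E$ has width at most $N$. Proposition~\ref{prop:oneClass} gives \ref{condB}. For \ref{condA}, let $D$ be a convex subgroup and let $F\subseteq\Gamma$ be finite and nonempty. Let $\gamma\geq0$ be the largest element of $(F-F)\cap D$. If $W$ is a positive coset of $D$ which meets $F$, and $\beta=\min(F\cap W)$, then $F\cap W\subseteq[\beta,\beta+\gamma]$. Moreover $\beta>N\gamma$, since $N\gamma\in D$. So the single family $\calH_\gamma$ serves for all the sets $F\cap W$. Apply Lemma~\ref{lem:compact} to the family of positive cosets of $D$, and intersect the resulting subgroups with $D$.

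Conversely, suppose that \ref{condA} and \ref{condB} hold with constant $N$. Let $\gamma>0$, let $D\subsetneq C$ be its jump, and take $u$ and $\Lambda$ as in \ref{condB}. Let $\calH_\gamma$ consist of the members of $\calH_C$ and $\calH_D$, the subgroups occurring in $u$, and the intersections of the latter with $D$. It has at most $4N$ members. Let $\beta\geq\gamma$.

\underline{Case 1}: $\beta\notin C$. Then $[\beta,\beta+\gamma]$ lies in a positive coset of $C$, and we use \ref{condA} for $C$.

\underline{Case 2}: $\beta\in C$. Then $\pi$ maps $[\beta,\beta+\gamma]$ into $[\pi(\beta),2\pi(\beta)]$. So on $[\beta,\beta+\gamma]$ the function $\one_E-u$ is supported on at most $N$ positive cosets of $D$. On each of them it is a coset sum over $\calH_\gamma$ of length at most $2N$, whose cosets lie in that coset of $D$. Hence $\one_E$ agrees on $[\beta,\beta+\gamma]$ with a coset sum over $\calH_\gamma$ of length at most $N+2N^2$.
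\end{proof}

\section{Orders of finite rank and Hardy martingales}\label{sect:examples}

\begin{proof}[Proof of Theorem~\ref{thm:finiteRank}]
Let $\mathcal{A}$ be the Boolean algebra in the statement. Its members are idempotent by Examples~\ref{ex:classes} and~\ref{ex:lacunary} and Theorem~\ref{thm:width}.

Suppose that $\Gamma$ has finitely many convex subgroups, and let $E$ be idempotent. The set $\Gamma_+$ is the union of $\{0\}$ and finitely many archimedean classes, all of which lie in $\mathcal{A}$. So it suffices to show that, on the class of a jump $D\subsetneq C$, the function $\one_E$ is an integer combination of indicators of cosets and lacunary unions.

Take $N$, $u$ and $\Lambda$ from Theorem~\ref{thm:main}. On this class, $\one_E-u$ is supported on the cosets $\pi^{-1}(\lambda)$ of $D$ with $\lambda\in\Lambda$. By \ref{condA}, on each of them it is a coset sum of length at most $2N$ over one fixed finite family of subgroups of $D$. List $\Lambda$ in increasing order as $(\lambda_k)$, where $k$ runs over an interval of integers. Then $\lambda_{k+2N}>4\lambda_k$. Sort the terms of all these coset sums according to the residue of $k$ modulo $2N$, the position of the term in its sum, its sign, and its subgroup $H$. There are finitely many sorts. Within one sort, representatives of the cosets form a Hadamard set lying above $D$, and hence above $H$. So each sort contributes, up to sign, the indicator of a lacunary union. Thus $E\in\mathcal{A}$.

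Now suppose that $\Gamma$ has infinitely many convex subgroups. Then there are jumps $D_j\subsetneq C_j$, for $j\geq1$, with $(C_j)$ strictly monotone. Let $E$ be the union of the corresponding archimedean classes for even $j$. It is idempotent by Example~\ref{ex:classes}. For $\alpha>0$ and $S\subseteq\Gamma$, define
$$\rho_\alpha(S)=\lim_{k\to\infty}\operatorname{dens}\{n\geq1\;:\;n\,k!\,\alpha\in S\}$$
whenever the natural densities and their limit exist. For a coset $x+H$, this is $1$ if $x\in H$ and $\alpha\in H\otimes\Q$, and is $0$ otherwise.

For a subset of a lacunary union $\Sigma+H$ it is $0$. Indeed, a coset $\sigma+H$ contains at most one multiple of $\alpha$, since otherwise a positive multiple of $\sigma$ would lie in $H$. So Example~\ref{ex:lacunary} shows that, for each $m\geq1$, at most one $n\in[3m,4m]$ has $n\alpha\in\Sigma+H$. The same applies to $k!\,\alpha$.

Assume that $E\in\mathcal{A}$. Then $\one_E$ is an integer combination of indicators of finite intersections of generators. Each nonempty such intersection is the trace of a coset or lies in a lacunary union. Hence there are finitely many integers $n_l$ and subspaces $V_l\subseteq\Gamma\otimes\Q$ such that
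$$\one_E(\alpha)=\rho_\alpha(E)=\sum_ln_l\one_{V_l}(\alpha)\qquad\text{for all }\alpha>0.$$
A rational vector space is not a finite union of proper subspaces. So the $j$-th class contains an $\alpha$ which lies in $V_l$ only if $C_j\subseteq V_l$. It follows that $\sum_{l:\,C_j\subseteq V_l}n_l$ equals $1$ for even $j$ and $0$ for odd $j$. But $(C_j)$ is monotone, so this sum is eventually constant. This contradiction shows that $E\notin\mathcal{A}$.
\end{proof}

\begin{coro}
If $\Gamma$ is a subgroup of $\R$, then the idempotent sets are the Boolean combinations of traces of cosets and Hadamard sets.
\end{coro}
\begin{proof}
The only convex subgroups are $0$ and $\Gamma$, and the only subgroup that is bounded above is $0$.
\end{proof}

Here a Hadamard set may accumulate at $0$ as well as at infinity. The next example shows that, already in rank two, it is not enough for $P_E$ to be uniformly bounded on the separate cosets of a convex subgroup.

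\begin{example}
Order $\Z^2$ by the sign of the last nonzero coordinate. For positive integers $a_j$, let $E=\bigcup_{j\geq1}a_j\Z\times\{2^j\}$. On each coset of $\Z\times\{0\}$, the projection $P_E$ has norm at most one. If $(a_j)$ is bounded, then $E$ is a finite union of lacunary unions, and so is idempotent. Conversely, if $E$ is idempotent, then \ref{condA} gives an $a\geq1$ such that every $\one_{a_j\Z}$ agrees off a finite set with an $a$-periodic function. This forces $a_j$ to divide $a$. So $E$ is idempotent exactly when $(a_j)$ is bounded. \exEnd
\end{example}

We turn to Hardy martingales. Let $\Gamma=\bigoplus_{j\geq1}\Z e_j$, ordered by the sign of the last nonzero coordinate. For a set $S$ of indices, let $\Gamma_S$ be the subgroup generated by the $e_i$ with $i\in S$. The proper convex subgroups are $D_t=\Gamma_{\{1,\ldots,t\}}$ for $t\geq0$, and $d_jf=P_{D_j\setminus D_{j-1}}f$.

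\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
The operator is $P_E$, where $E$ agrees with $\Gamma_{S_j\cup\{j\}}$ on the archimedean class of $e_j$, and $0\notin E$. So \ref{condB} holds with $N=1$ and $\Lambda=\emptyset$.

A positive coset of $D_t$ lies in the class of some $e_j$ with $j>t$. Its intersection with $E$ is empty or a coset of $L_{j,t}=\Gamma_{S_j\cap\{1,\ldots,t\}}$, and the second case occurs for $e_j+D_t$. If the number of distinct subgroups $L_{j,t}$ with $j>t$ is bounded in $t$, then \ref{condA} holds and $E$ is idempotent.

Conversely, suppose that \ref{condA} holds with constant $N$. Then each $\one_{L_{j,t}}$ with $j>t$ is a coset sum over $\calH_{D_t}$. Hence $m_{L_{j,t}}$ is absolutely continuous with respect to $\sum_{H\in\calH_{D_t}}m_H$. By \eqref{eq:singular}, $L_{j,t}$ is commensurable with a member of $\calH_{D_t}$. Distinct subgroups of the form $\Gamma_S$ are never commensurable, so there are at most $N$ distinct $L_{j,t}$ for each $t$.
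\end{proof}

\begin{example}
The choice $S_j=\emptyset$ gives inequality (3) of the introduction. For fixed $m$, one may also keep the $m$ variables preceding $z_j$ and average out all earlier ones, or do the opposite. On the other hand, the choice $S_j=\{\lfloor j/2\rfloor\}$ for $j\geq2$ gives an unbounded operator. \exEnd
\end{example}

\appendix

\section{Coset sums in a Boolean algebra}\label{app:Boolean}

The following is a version of a lemma of Cohen \cite{Coh60b}. We include a proof of the form that we use.

\begin{lemma}\label{lem:Boolean}
Let $\calB$ be a translation invariant Boolean algebra of subsets of an abelian group $\Delta$. If $u$ is a coset sum whose level sets lie in $\calB$, then $u$ is a coset sum over subgroups that lie in $\calB$.
\end{lemma}
\begin{proof}
We use induction on the number $r$ of terms in a reduced expression \eqref{eq:reduced}. The case $r=0$ is trivial. The relation $[H:H\cap H']<\infty$ partially orders the commensurability classes, and we number the terms so that $H_1$ is minimal. Then, for $i\geq2$, the image of $H_i$ in $\Delta/H_1$ is infinite.

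Let $L$ be any subgroup which contains $H_1$ with finite index. The images of $H_2,\ldots,H_r$ in $\Delta/L$ are infinite. We can therefore choose $h_i\in H_i$ successively, for $2\leq i\leq r$, so that the translates of $\supp u_1+L$ by the $2^{r-1}$ subsums of $h_2+\cdots+h_r$ are pairwise disjoint. Let $\tau_h$ denote translation by $h$. Since $1-\tau_{h_i}$ annihilates $u_i$, we have
$$v_L:=\prod_{i=2}^r(1-\tau_{h_i})u=\prod_{i=2}^r(1-\tau_{h_i})u_1.$$
Thus $v_L$ is $H_1$-finite, its level sets lie in $\calB$, and it equals $u_1$ on $\supp u_1+L$.

Consider the members of $\calB$ that contain $0$ and are finite unions of cosets of $H_1$. A translate of $\supp v_{H_1}$ is one of them. They are closed under intersection, so there is a least one, which we now call $L$. If $Y\in\calB$ is any finite union of cosets of $H_1$ and $y\in Y$, then $L\subseteq Y-y$. Hence $Y+L=Y$. Taking $Y=L$ shows that the finite set $L/H_1$ is closed under addition, so $L$ is a subgroup. Taking for $Y$ the nonzero level sets of $v_L$ shows that $v_L$ is $L$-periodic.

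It follows that $u_1$ is $L$-periodic, and so is a coset sum over $\{L\}$. As $L\in\calB$, the level sets of $u-u_1$ lie in $\calB$, and the inductive hypothesis applies to $u-u_1$.
\end{proof}

\section{Idempotent sets in an ultraproduct}\label{app:ultra}

\begin{lemma}\label{lem:ultra}
Let $\Gamma$ be an ultraproduct of totally ordered abelian groups $\Gamma_n$, and let $E\subseteq\Gamma_+$ be the ultraproduct of sets $E_n$ with $\|E_n\|\leq M$. Then $\|E\|\leq M$.
\end{lemma}
\begin{proof}
Let $f$ be an analytic polynomial. Its spectrum generates a free abelian group $A$ of finite rank. Choosing representatives for a basis of $A$ gives homomorphisms $\theta_n:A\to\Gamma_n$ such that $(\theta_n\alpha)_n$ represents $\alpha$ for every $\alpha\in A$. For a polynomial $p$ with spectrum in $A$, put $p_n=\sum\wh p(\alpha)\chi_{\theta_n\alpha}$.

Fix $k\geq0$. The integral of $|p|^{2k}$ is the constant coefficient of $(p\overline p)^k$. A nonzero $\alpha\in A$ has $\theta_n\alpha\neq0$ for almost all $n$. So $\int|p_n|^{2k}=\int|p|^{2k}$ for almost all $n$. All the functions $|p_n|$ and $|p|$ are bounded by $\sum|\wh p(\alpha)|$. Approximating the square root uniformly by algebraic polynomials, we conclude that $\|p_n\|_1\to\|p\|_1$ along the ultrafilter.

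For almost all $n$, the polynomial $f_n$ is analytic and $(P_Ef)_n=P_{E_n}f_n$. Hence $\|(P_Ef)_n\|_1\leq M\|f_n\|_1$, and in the limit $\|P_Ef\|_1\leq M\|f\|_1$.
\end{proof}

\end{document}
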